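\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\q}{\mathbf q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\baselineskip 16pt

\title[The number of equilibrium states]
{The number of equilibrium states for products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{M_i\}_{i=1}^\ell$ be a family of $d\times d$ complex matrices, not necessarily invertible, and consider the potential $\alpha_1^{q_1}\cdots\alpha_d^{q_d}$, where $\alpha_1\ge\cdots\ge\alpha_d$ are the singular values and $q_1\ge\cdots\ge q_d\ge0$. If the pressure is finite, we show that the number of ergodic equilibrium states is at most the number of rearrangements of $(q_1,\ldots,q_d)$, and that each of them has a Gibbs property. The bound is optimal. This proves a conjecture of K\"aenm\"aki and Morris, and our study of the case of equality answers a question of Bochi and Morris. The same bound holds for all invertible H\"older cocycles over one-sided transitive subshifts of finite type, with no bunching assumption. Over two-sided shifts there is no bound in terms of $d$.
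\end{abstract}

\maketitle

\section{Introduction and results}

This paper is about the equilibrium states of potentials built from the singular values of matrix products. Feng and K\"aenm\"aki \cite[Theorem 1.7]{FK11} proved that a power of the norm has at most $d$ ergodic equilibrium states, each with a Gibbs property, for any non-trivial family of $d\times d$ matrices. They asked \cite[Question 3.1]{FK11} for a corresponding theorem for Falconer's singular value function, which governs the dimension theory of self-affine sets \cite{Fal88,Kae04}. We prove such a theorem with the optimal bound, for every decreasing choice of non-negative weights on the singular values and for arbitrary matrices. We then extend the bound to H\"older cocycles.

Write $(\Sigma,\sigma)$ for the one-sided full shift on $\{1,\ldots,\ell\}$ and $\M_\sigma(\Sigma)$ for its invariant probability measures. Let $\Sigma_n$ be the set of words of length $n$, let $\Sigma^*$ be the set of all finite words, including the empty word $\emptyset$, and let $[J]$ be the cylinder of $J$. A function $\Psi\colon\Sigma^*\to[0,\infty)$ is {\it sub-multiplicative} if $\Psi(IJ)\le\Psi(I)\Psi(J)$ for all $I,J$. In this case we put
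$$
P(\Psi)=\lim_{n\to\infty}\frac1n\log\sum_{J\in\Sigma_n}\Psi(J),\qquad
\Psi_*(\mu)=\lim_{n\to\infty}\frac1n\sum_{J\in\Sigma_n}\mu([J])\log\Psi(J).
$$
With $h$ denoting entropy, the variational principle of \cite{CFH08} states that
\begin{equation}\label{e-vp}
P(\Psi)=\max\{h(\mu)+\Psi_*(\mu):\ \mu\in\M_\sigma(\Sigma)\}.
\end{equation}
The maximizing measures are the {\it equilibrium states} of $\Psi$. When $P(\Psi)>-\infty$, they form a compact convex set whose extreme points are ergodic.

Fix $\q=(q_1,\ldots,q_d)$ with $q_1\ge\cdots\ge q_d\ge0$ and $q_1>0$. For a $d\times d$ matrix $M$ with singular values $\alpha_1(M)\ge\cdots\ge\alpha_d(M)$, let
$$
\phi^\q(M)=\prod_{i:\ q_i>0}\alpha_i(M)^{q_i}.
$$
Given complex $d\times d$ matrices $\{M_i\}_{i=1}^\ell$, write $M_J=M_{j_1}\cdots M_{j_n}$ for $J=j_1\cdots j_n$. The function $J\mapsto\phi^\q(M_J)$ is sub-multiplicative. We denote its pressure by $P(\q)$, its average by $\phi^\q_*(\mu)$, and its set of equilibrium states by $\I_\q$. Finally, let
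$$
N(\q)=\frac{d!}{m_1!\cdots m_p!},
$$
where $m_1,\ldots,m_p$ are the multiplicities of the distinct entries of $\q$. This is the number of rearrangements of $\q$.

\begin{de}
A {\it quasi-multiplicative potential} is a sub-multiplicative function $\Psi$, positive on some non-empty word, for which there are $c>0$ and a finite set $F\subset\Sigma^*$ with
$$
\max_{K\in F}\Psi(IKJ)\ge c\,\Psi(I)\Psi(J)\qquad\text{for all }I,J\in\Sigma^*.
$$
\end{de}

By \cite[Theorem 5.5]{Fen11}, a quasi-multiplicative potential $\Psi$ has exactly one equilibrium state $\mu_\Psi$, and there is $C>0$ such that
\begin{equation}\label{e-gibbs}
C^{-1}e^{-nP(\Psi)}\Psi(J)\le\mu_\Psi([J])\le Ce^{-nP(\Psi)}\Psi(J)
\end{equation}
for all $n\ge1$ and $J\in\Sigma_n$. Our main theorem reduces $\phi^\q$ to at most $N(\q)$ potentials of this kind.

\begin{thm}\label{thm-main}
Let $\{M_i\}_{i=1}^\ell$ be any family of $d\times d$ complex matrices with $P(\q)>-\infty$. There are $C>0$ and quasi-multiplicative potentials $\Psi_1,\ldots,\Psi_t$, where $t\le N(\q)$, such that $\Psi_j(J)\le C\phi^\q(M_J)$ for all $j$ and $J$, and
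\begin{itemize}
\item[(i)] $\phi^\q_*(\mu)=\max_j(\Psi_j)_*(\mu)$ for every ergodic $\mu\in\M_\sigma(\Sigma)$;
\item[(ii)] $P(\q)=\max_jP(\Psi_j)$;
\item[(iii)] $\I_\q$ is the convex hull of $\{\mu_{\Psi_j}:\ P(\Psi_j)=P(\q)\}$.
\end{itemize}
In particular, $\I_\q$ has at most $N(\q)$ ergodic elements, and each of them has the Gibbs property \eqref{e-gibbs} for some $\Psi_j$.
\end{thm}

The next result shows that the bound is attained, and that an invertible family attaining it must be triangular.

\begin{thm}\label{thm-sharp}
\begin{itemize}
\item[(i)] For every $\q$ there is a family of invertible real diagonal matrices for which $\I_\q$ has exactly $N(\q)$ ergodic elements.
\item[(ii)] Let $\mathbb F$ be $\R$ or $\C$, let $\{M_i\}_{i=1}^\ell\subset\GL_d(\mathbb F)$, and suppose that $q_1>q_d$. If $\I_\q$ has $N(\q)$ ergodic elements, then the $M_i$ are simultaneously triangularizable over $\mathbb F$.
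\end{itemize}
\end{thm}

\begin{re}
For $\q=(q,0,\ldots,0)$ we have $N(\q)=d$, the bound of \cite{FK11}. Falconer's function with parameter $s\in(k,k+1)$, where $0\le k<d$, corresponds to $\q=(1,\ldots,1,s-k,0,\ldots,0)$ with $k$ ones. Then
$$
N(\q)=(d-k)\binom dk.
$$
K\"aenm\"aki and Morris \cite{KM18} gave examples with this many ergodic equilibrium states. For invertible matrices they proved that it is the maximum when $d\le3$, and conjectured that it is the maximum for all $d$. Morris \cite{Mor18} settled the case $d=4$. In general dimension the best earlier bound known to us is $\binom dk\binom d{k+1}$, proved by Bochi and Morris \cite{BM18} for invertible matrices. Theorem \ref{thm-main} proves the conjecture and removes the invertibility assumption. Theorem \ref{thm-sharp}(ii) answers \cite[Question 2]{BM18}, which was answered for $d\le4$ in \cite{Mor18}. It also covers the integer case $(d,s)=(4,2)$ left open there.
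\end{re}

We now let the matrices depend on the whole sequence. Let $X\subset\Sigma$ be a transitive subshift of finite type, that is, one given by an irreducible transition matrix. For a H\"older continuous map $M\colon X\to\GL_d(\C)$ and $\mu\in\M_\sigma(X)$, put
$$
M^{(n)}(x)=M(x)M(\sigma x)\cdots M(\sigma^{n-1}x),\qquad
\phi^\q_*(\mu)=\lim_{n\to\infty}\frac1n\int\log\phi^\q(M^{(n)})\,d\mu.
$$
The equilibrium states are again the maximizers of $h+\phi^\q_*$. Products taken in the opposite order are covered by transposition.

\begin{thm}\label{thm-holder}
Let $X$ be a one-sided transitive subshift of finite type and let $M\colon X\to\GL_d(\C)$ be H\"older continuous. Then for every $\q$ there are at most $N(\q)$ ergodic equilibrium states, and each of them has full support in $X$.
\end{thm}

\begin{re}
The earlier results of this type that we know assume fiber-bunching or the existence of holonomies. Park \cite{Par20} proved uniqueness for typical fiber-bunched cocycles, and Butler and Park \cite{BP21} treated the norm for $\GL_2(\R)$-cocycles with canonical holonomies; see also \cite{BG19}. The removal of fiber-bunching is singled out as an obstacle in \cite[\S1]{Mor21}. A fiber-bunched cocycle over a two-sided shift is H\"older cohomologous to a one-sided cocycle (cf.\ \cite{BV04}), so Theorem \ref{thm-holder} applies to it as well. In \S\ref{sec-3} we show that the bound fails for general two-sided cocycles, and for non-invertible one-sided ones.
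\end{re}

\section{Proofs of the results}\label{sec-2}

The idea of obtaining quasi-multiplicativity for several representations at once from the connectedness of an algebraic group is taken from \cite{KM18,BM18}. Reductive groups were applied to these equilibrium states in \cite{MS23}. We deal with singular matrices by choosing words of minimal rank, in the spirit of the apex of an irreducible semigroup representation (see \cite{Ste16}). Standard facts on algebraic groups can be found in \cite{Bor91}.

Below, $C$ and $c$ are positive constants which may change from line to line. The moduli of the eigenvalues of a matrix $B$ are written $\lambda_1(B)\ge\lambda_2(B)\ge\cdots$. Set $q_{d+1}=0$ and
$$
\beta_k=q_k-q_{k+1},\qquad\Lambda=\{k:\ \beta_k>0\},\qquad r=\max\Lambda,
$$
so that $\phi^\q(M)=\prod_{k\in\Lambda}\|M^{\wedge k}\|^{\beta_k}$. A {\it flag} in a finite set is an increasing family $\A=(A_k)_{k\in\Lambda}$ of subsets with $\#A_k=k$. A set of $d$ elements has $N(\q)$ flags, and a set of $r$ elements has $N(\q)/\binom dr$ flags.

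By a {\it representation} we mean a homomorphism from the monoid $\Sigma^*$ to the endomorphisms of a finite-dimensional complex vector space. Its {\it factors} are the quotients in a fixed composition series, omitting those on which every letter acts as zero. If a factor $\tau$ acts on $T$, then by Burnside's theorem the maps $\tau(I)$, $I\ne\emptyset$, span $\End(T)$. By \cite[Theorem 1.7(i)]{FK11}, the top Lyapunov exponent of a representation with respect to an ergodic measure is the largest of the top exponents of its factors.

We begin with a source of sub-multiplicative functions.

\begin{lem}\label{lem-sub}
Let $f_0,\ldots,f_p$ be polynomial maps from $\C^{d\times d}$ to finite-dimensional normed spaces, and let $b_1,\ldots,b_p>0$. Put
$$
\psi(I)=\begin{cases}\prod_{j=1}^p\|f_j(M_I)\|^{b_j}&\text{if }f_0(M_I)\ne0,\\ 0&\text{otherwise.}\end{cases}
$$
Then there are $C\ge1$ and a finite set $F\subset\Sigma^*$ containing $\emptyset$ such that $\Psi(I)=C\max_{u,v\in F}\psi(uIv)$ is sub-multiplicative.
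\end{lem}

\begin{proof}
Interpret $t^{b_0}$ as $1$ for $t>0$ and as $0$ for $t=0$. For large $D$, the representation $\rho(I)=\bigoplus_{k=0}^DM_I^{\otimes k}$ satisfies $f_j(M_I)=X_j(\rho(I))$ with linear maps $X_j$. The Zariski closure of $\rho(\Sigma^*)$ is closed under multiplication. Let $Z_1,\ldots,Z_n$ be its irreducible components and let $L_a$ be the linear span of $Z_a$. Define seminorms
$$
|S|_{a,b,j}=\sup\{\|X_j(RSR')\|:\ R\in L_a,\ R'\in L_b,\ \|R\|,\|R'\|\le1\},
$$
and put $\Theta(I)=\max_{a,b}\prod_{j=0}^p|\rho(I)|_{a,b,j}^{b_j}$.

We first compare $\Theta$ with $\psi$. For every finite $F$ it is clear that $\max_{u,v\in F}\psi(uIv)\le C\Theta(I)$. Conversely, fix $a,b$ and operators $S_0,\ldots,S_p$ with $|S_j|_{a,b,j}=1$. None of the maps $(R,R')\mapsto X_j(RS_jR')$ vanishes identically on the irreducible variety $Z_a\times Z_b$. Since $\rho(\Sigma^*)$ meets each component in a dense set, there are words $u,v$ with $\rho(u)\in Z_a$, $\rho(v)\in Z_b$ and
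$$
X_j(\rho(u)S_j\rho(v))\ne0\qquad\text{for all }j.
$$
The left-hand side depends only on the class of $S_j$ modulo the null space of $|\cdot|_{a,b,j}$, and the unit spheres of these quotients are compact. Hence finitely many pairs $(u,v)$ suffice, with a uniform lower bound for the norms. By homogeneity, $\Theta(I)\le C\max_{u,v\in F}\psi(uIv)$ for a suitable finite $F\ni\emptyset$.

It remains to prove $\Theta(IJ)\le C\Theta(I)\Theta(J)$. Given $I,J,a,b$, irreducibility provides $a',b'$ with $Z_a\rho(I)\subset Z_{a'}$ and $\rho(J)Z_b\subset Z_{b'}$. Any bilinear map $B$ between finite-dimensional normed spaces satisfies
$$
\|B(R,R')\|\le C\|B(R,\cdot)\|\,\|B(\cdot,R')\|,
$$
because it factors through the quotients by its left and right null spaces. Apply this to $B(R,R')=X_j(RR')$ on $L_{a'}\times L_{b'}$, with $R\in L_a\rho(I)$ and $R'\in\rho(J)L_b$. We obtain
$$
|\rho(IJ)|_{a,b,j}\le C\,|\rho(I)|_{a,b',j}\,|\rho(J)|_{a',b,j}.
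$$
Only finitely many bilinear maps occur, so $C$ is uniform. As $a'$ and $b'$ do not depend on $j$, taking the product over $j$ finishes the proof.
\end{proof}

Next we attach a group to a word $w$ with $M_w\ne0$. Let
\begin{equation}\label{e-g}
E=M_w\C^d,\qquad g(I)=M_{wI}|_E\in\End(E),
\end{equation}
so that $g(I)g(J)=g(IwJ)$. Suppose that $g(I)$ is invertible for some $I\ne\emptyset$. The invertible maps $g(I)$ form a semigroup, so their Zariski closure $H$ in $\GL(E)$ is a group. They are dense in each component of $H$. Let $G$ be the identity component. If $U$ is a $G$-module, we write $U(g)$ for the action of $g$ on it.

\begin{pro}\label{pro-block}
Let $U_1,\ldots,U_p$ be irreducible $G$-subquotients of exterior powers of $E$, and let $b_1,\ldots,b_p>0$. Put $\psi(I)=\prod_j\|U_j(g(I))\|^{b_j}$ if $g(I)\in G$, and $\psi(I)=0$ otherwise. Then, for suitable $C\ge1$ and finite $F\ni\emptyset$, the function $\Psi(I)=C\max_{u,v\in F}\psi(uIv)$ is a quasi-multiplicative potential.
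\end{pro}

\begin{proof}
The set $(H\setminus G)\cup\{\det=0\}$ is Zariski closed in $\End(E)$, and every $g(I)$ is either singular or in $H$. Hence there is a polynomial map $f_0$ with $f_0(M_I)\ne0$ if and only if $g(I)\in G$. When $g(I)\in G$, the matrix $U_j(g(I))$ is a fixed block of an exterior power of $g(I)$ in a suitable basis, so it is a polynomial in $M_I$. Lemma \ref{lem-sub} now gives $C$ and $F$ for which $\Psi$ is sub-multiplicative. A power of any element of $H$ lies in $G$, so $\Psi$ is positive on some non-empty word.

Let $S_j,S_j'\in\End(U_j)$ be non-zero. Since $U_j$ is irreducible, the set of $g\in G$ with $S_jU_j(g)S_j'\ne0$ is non-empty and Zariski open. Since $G$ is connected, these $p$ sets have a common element of the form $g(u)$. By compactness of the unit spheres, there is a finite set $F'$ of words $u$ with $g(u)\in G$ such that
$$
\max_{u\in F'}\prod_j\|S_jU_j(g(u))S_j'\|^{b_j}\ge c\prod_j\|S_j\|^{b_j}\|S_j'\|^{b_j}
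$$
for all $S_j,S_j'$. Suppose that $\Psi(I)=C\psi(u_1Iv_1)>0$ and $\Psi(J)=C\psi(u_2Jv_2)>0$, where $u_1,v_1,u_2,v_2\in F$. We have
$$
g(u_1Iv_1)\,g(u)\,g(u_2Jv_2)=g(u_1IKJv_2),\qquad K=v_1wuwu_2.
$$
Thus $\Psi(IKJ)\ge c\Psi(I)\Psi(J)$ for some $u\in F'$, and $K$ ranges over a finite set.
\end{proof}

The following lemma allows us to work with periodic orbits only. It is a variant of the theorem of Morris \cite{Mor12} on spectral radii of cocycles.

\begin{lem}\label{lem-per}
Let $\rho_1,\ldots,\rho_p$ be representations, let $b_1,\ldots,b_p>0$, and put $\Phi(I)=\prod_j\|\rho_j(I)\|^{b_j}$. Suppose that $\Psi_1,\ldots,\Psi_t$ are sub-multiplicative and
$$
\prod_j\lambda_1(\rho_j(I))^{b_j}\le\max_i\Psi_i(I)\le C\Phi(I)\qquad\text{for all }I\ne\emptyset.
$$
Then $\Phi_*(\mu)=\max_i(\Psi_i)_*(\mu)$ for every ergodic $\mu$.
\end{lem}

\begin{proof}
Only the inequality $\le$ needs proof, and we may assume that the top exponents $\chi_j$ of the $\rho_j$ are finite. The representation $\bigotimes_j\rho_j$ has a factor $\tau$ with top exponent $\sum_j\chi_j$. By Burnside's theorem there is a finite set $F$ such that $\|S\|\le C\max_{u\in F}|\tr(S\tau(u))|$ for all $S$. Let $x$ be $\mu$-typical and $I=x_1\cdots x_n$. For some $u\in F$,
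$$
\prod_j\lambda_1(\rho_j(Iu))\ge\lambda_1(\tau(Iu))\ge c\|\tau(I)\|=e^{n\sum_j\chi_j+o(n)}.
$$
On the other hand, $\lambda_1(\rho_j(Iu))\le C\|\rho_j(I)\|=e^{n\chi_j+o(n)}$ for every $j$. Hence $\lambda_1(\rho_j(Iu))=e^{n\chi_j+o(n)}$ for every $j$, and
$$
e^{n\Phi_*(\mu)+o(n)}\le\max_i\Psi_i(Iu)\le C\max_i\Psi_i(I).
$$
The claim follows from Kingman's sub-additive ergodic theorem.
\end{proof}

The count of potentials rests on the Cartan decomposition. Let $G\subset\GL(E)$ be any connected complex algebraic group, and let $n=\dim E$. Fix a composition series $0=E_0\subset\cdots\subset E_s=E$ of the $G$-module $E$. If a linear map $g$ preserves this series, let $\bar g$ be the induced map on $\bar E=\bigoplus_iE_i/E_{i-1}$. The image $\bar G$ of $G$ is reductive. Therefore $\bar E$ has an inner product and an orthonormal basis in which
$$
\bar G=\mathsf K\exp(\mathfrak a)\mathsf K,
$$
where $\mathsf K\subset\bar G$ is a group of unitary matrices, and $\mathfrak a$ is a space of real diagonal matrices whose complexification is the Lie algebra of a maximal torus of $\bar G$; see \cite{Mos55} and \cite[Theorem 7.39]{Kna02}.

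For $g\in G$ choose $a(g)=\diag(a_1(g),\ldots,a_n(g))\in\exp\mathfrak a$ with $\bar g\in\mathsf Ka(g)\mathsf K$. The numbers $a_i(g)$ are the singular values of $\bar g$ in some order. For $A\subset\{1,\ldots,n\}$ let $a_A$ be the character $\prod_{i\in A}a_i$ of $\exp\mathfrak a$. The $G$-modules $\wedge^kE$ and $\wedge^k\bar E$ have the same composition factors. The latter is semisimple, and $\exp\mathfrak a$ acts on it by the characters $a_A$ with $\#A=k$. Since $\mathsf K$ is compact, this has two consequences.
\begin{itemize}
\item[(a)] For each $A$ with $\#A=k$ there is a composition factor $U_A$ of $\wedge^kE$ in which $a_A$ occurs. For any such choice,
$$
c\,a_A(g)\le\|U_A(g)\|\le C\|g^{\wedge k}\|\qquad(g\in G).
$$
\item[(b)] If $Q$ is a semisimple subquotient of $\wedge^kE$, then there is a collection $\mathcal W$ of at most $\dim Q$ sets of size $k$ such that
$$
\|Q(g)\|\le C\max_{A\in\mathcal W}a_A(g)\qquad(g\in G).
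$$
\end{itemize}
If $E=\C^d$ is itself semisimple, we identify $\bar E$ with $E$. Ordering the $a_i(g)$ by size and using (a), we then get
\begin{equation}\label{e-cartan}
c\,\phi^\q(g)\le\max_{\A}\prod_{k\in\Lambda}\|U_{A_k}(g)\|^{\beta_k}\le C\phi^\q(g)\qquad(g\in G),
\end{equation}
where $\A$ runs over the $N(\q)$ flags in $\{1,\ldots,d\}$. The modules $U_{A_k}$ may be chosen separately for each flag.

\begin{proof}[Proof of Theorem \ref{thm-main}]
{\it Step 1: construction of the potentials.} Let $\tau$ be a factor of the representation $I\mapsto M_I^{\wedge r}$. It acts on a quotient $T=T_2/T_1$ of invariant subspaces of $\wedge^r\C^d$. Among the non-empty words $w$ with $\tau(w)\ne0$, choose one for which $M_w$ has the least rank. Define $E$ and $g(I)$ by \eqref{e-g}, and let $Q=\tau(w)T$.

If $\tau(wI)|_Q\ne0$, then $\tau(wIw)\ne0$. In this case $M_{wIw}$ has the same rank as $M_w$, so $g(I)$ is invertible. By Burnside's theorem the maps $\tau(wI)|_Q$, $I\ne\emptyset$, span $\End(Q)$. In particular, the groups $H$ and $G$ are defined. Put $T_2'=M_w^{\wedge r}T_2\subset\wedge^rE$. The spaces $T_2'$ and $T_2'\cap T_1$ are invariant under every $g(I)^{\wedge r}$, and hence under $H$. Their quotient is $Q$, on which $g(I)$ acts as $\tau(wI)|_Q$. Thus $Q$ is an irreducible $H$-subquotient of $\wedge^rE$. By Clifford's theorem it is semisimple as a $G$-module.

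Let $\mathcal W$ be the collection given by (b) for $Q$. For each $A\in\mathcal W$ and each flag $\A$ in $A$, apply Proposition \ref{pro-block} to the modules $U_{A_k}$ and the exponents $\beta_k$, $k\in\Lambda$. Call the resulting functions $\psi_{\tau,\A}$ and $\Psi_{\tau,\A}$. By (a), $\Psi_{\tau,\A}(I)\le C\phi^\q(M_I)$. The spaces $Q$, taken over all factors $\tau$, have total dimension at most $\binom dr$, and each $A$ has $N(\q)/\binom dr$ flags. So we have constructed at most $N(\q)$ potentials. We shall show that
\begin{equation}\label{e-key}
\prod_{j=1}^r\lambda_j(M_I)^{q_j}\le\max_{\tau,\A}\Psi_{\tau,\A}(I)\qquad\text{for all }I\ne\emptyset.
\end{equation}

{\it Step 2: moving a periodic orbit into $G$.} Fix $I\ne\emptyset$ and write $\lambda_j=\lambda_j(M_I)$. We may assume that $\lambda_r>0$. Choose a factor $\tau$ for which $\tau(I)$ has spectral radius $\lambda_1\cdots\lambda_r$, and use the notation of Step 1. By Burnside's theorem, the maximum of $\|\tau(wu)S\tau(v)|_Q\|$ over a suitable finite set of pairs $(u,v)$ is a norm on $\End(T)$. Hence there are $u,v$ and an infinite set $\mathcal N$ of positive integers with
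$$
\|\tau(wuI^mv)|_Q\|\ge c(\lambda_1\cdots\lambda_r)^m\qquad(m\in\mathcal N).
$$
For these $m$ we have $g(uI^mv)\in H$. After shrinking $\mathcal N$, these elements lie in a single coset of $G$. Choose $v'$ with $g(v')$ in the inverse coset, and replace $v$ by $vwv'$. Writing $g_m=g(uI^mv)$, we then have
\begin{equation}\label{e-lower}
g_m\in G\quad\text{and}\quad\|Q(g_m)\|\ge c(\lambda_1\cdots\lambda_r)^m\qquad(m\in\mathcal N).
\end{equation}

{\it Step 3: the singular values of $\bar g_m$.} The entries of $g_m=M_{wu}M_I^mM_v|_E$ are linear recurrence sequences in $m$. By the Skolem--Mahler--Lech theorem \cite{Lec53}, the zero set of such a sequence is the union of a finite set and finitely many arithmetic progressions. The same is therefore true of the set of $m$ for which $g_m$ preserves the composition series $(E_i)$. That set contains $\mathcal N$. After shrinking $\mathcal N$ again, we may assume that $\mathcal N\subset\{m_0+Dk:\ k\ge0\}$, where $D\ge1$, and that $g_m$ preserves the series for every $m$ in this progression.

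Let $W_i$ be the span of the spaces $M_I^{m_0+Dk}M_vE_i$, $k\ge0$. These subspaces increase with $i$, and
$$
M_I^{m_0}M_vE_i\subset W_i,\qquad M_I^DW_i\subset W_i,\qquad M_{wu}W_i\subset E_i.
$$
Let $B$ be the map induced by $M_I^D$ on $\bigoplus_iW_i/W_{i-1}$. The inclusions show that $\bar g_{m_0+Dk}=Y_1B^kY_2$ for fixed linear maps $Y_1,Y_2$. The eigenvalues of $B$, counted with multiplicity, are among those of $M_I^D$. Moreover, $\alpha_j(B^k)^{1/k}\to\lambda_j(B)$ by Yamamoto's theorem \cite{Yam67}. Consequently,
\begin{equation}\label{e-upper}
\alpha_j(\bar g_m)\le\lambda_j^m e^{o(m)}\qquad(1\le j\le r,\ m\in\mathcal N).
\end{equation}

{\it Step 4: conclusion.} By (b) and \eqref{e-lower}, after shrinking $\mathcal N$ once more, there is $A=\{i_1,\ldots,i_r\}\in\mathcal W$ such that for all $m\in\mathcal N$,
$$
a_{i_1}(g_m)\ge\cdots\ge a_{i_r}(g_m),\qquad\prod_{j=1}^ra_{i_j}(g_m)\ge c\prod_{j=1}^r\lambda_j^m.
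$$
Since $a_{i_j}(g_m)\le\alpha_j(\bar g_m)$, estimate \eqref{e-upper} forces $a_{i_j}(g_m)=\lambda_j^me^{o(m)}$ for every $j\le r$. Let $\A$ be the flag with $A_k=\{i_1,\ldots,i_k\}$. By (a) and sub-multiplicativity,
$$
e^{o(m)}\prod_{j=1}^r\lambda_j^{q_jm}\le\psi_{\tau,\A}(uI^mv)\le\Psi_{\tau,\A}(u)\,\Psi_{\tau,\A}(I)^m\,\Psi_{\tau,\A}(v).
$$
Taking $m$-th roots proves \eqref{e-key}.

Lemma \ref{lem-per}, applied to the representations $I\mapsto M_I^{\wedge k}$ for $k\in\Lambda$, now gives (i). The maximum in \eqref{e-vp} is attained at an ergodic measure, so (ii) follows. By (i) and (ii), an ergodic measure belongs to $\I_\q$ exactly when it equals $\mu_{\Psi_j}$ for some $j$ with $P(\Psi_j)=P(\q)$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
For diagonal matrices $M_i=\diag(\gamma_1(i),\ldots,\gamma_d(i))$ we have
\begin{equation}\label{e-diag}
\phi^\q(M_{j_1\cdots j_n})=\max_{\mathbf p}\prod_{k=1}^n\prod_{l=1}^d|\gamma_l(j_k)|^{p_l},
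\end{equation}
where $\mathbf p$ runs over the rearrangements of $\q$. If the matrices are invertible, each term in the maximum is a multiplicative potential whose unique equilibrium state is a Bernoulli measure.

(i) We use the construction of \cite{KM18}. Take $\ell=d$, $\gamma_i(i)=2$, and $\gamma_l(i)=1$ for $l\ne i$. Every term in \eqref{e-diag} has pressure $\log\sum_i2^{q_i}$. The term indexed by $\mathbf p$ gives the Bernoulli measure with weights proportional to $(2^{p_1},\ldots,2^{p_d})$. These $N(\q)$ measures are distinct.

(ii) Replace the family by its block diagonal part with respect to a composition series over $\C$. The factors of the exterior powers do not change, so neither does $\I_\q$. Take $w=\emptyset$ in \eqref{e-g}. Then $H$, and hence $G$, acts semisimply on $E=\C^d$. For each flag $\A$ in $\{1,\ldots,d\}$, choose modules $U_{A_k}$ as in (a), and let $\psi_\A$ and $\Psi_\A$ be given by Proposition \ref{pro-block}. Some power of each $M_I$ lies in $G$. Applying \eqref{e-cartan} to large powers gives \eqref{e-key} for these $N(\q)$ potentials, so they satisfy the conclusions of Theorem \ref{thm-main}. By our hypothesis none of them is redundant. Thus, however the modules are chosen, no inequality $\Psi_{\A'}\le C\Psi_\A$ with $\A'\ne\A$ can hold.

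Let $g\in H$ normalize $\mathfrak a$. There is a permutation $\pi$ such that $(g^{-1}ag)_i=a_{\pi(i)}$ for all $a\in\exp\mathfrak a$ and all $i$. Suppose that $\pi$ can be taken different from the identity. Since $q_1>q_d$, there is a flag $\A$ with $\pi\A\ne\A$. As the modules for $\pi\A$ we may choose the twisted modules $x\mapsto U_{A_k}(g^{-1}xg)$. Pick words $u,v$ with $M_u\in Gg^{-1}$ and $M_v\in gG$. Then
$$
\psi_{\pi\A}(I)\le C\psi_\A(uIv)\le C\Psi_\A(I)\qquad\text{for all }I.
$$
Hence $\Psi_{\pi\A}\le C\Psi_\A$, a contradiction.

Taking $g$ to be the identity, we see that the characters $a_1,\ldots,a_d$ are distinct. It follows that every $g\in H$ which normalizes $\mathfrak a$ commutes with $\mathfrak a$ and is diagonal. The Weyl group of $G$ is therefore trivial, so $G$ is a torus. Now $\exp\mathfrak a$ is the set of elements of $G$ with positive eigenvalues, which is normalized by all of $H$. So $H$ is diagonal, and the original family is triangularizable over $\C$.

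Let $\gamma_1,\ldots,\gamma_d$ be the diagonal entries, viewed as functions on the alphabet. The $N(\q)$ terms in \eqref{e-diag} must be distinct, so the functions $|\gamma_l|$ are distinct. If the original matrices are real, complex conjugation permutes the $\gamma_l$, and hence each $\gamma_l$ is real. The real or imaginary part of a common eigenvector is then a real common eigenvector. Induction on the dimension gives triangularizability over $\R$.
\end{proof}

We turn to H\"older cocycles. Let $G$ be a connected complex algebraic group. Call a H\"older cocycle $M\colon X\to G$ {\it reduced} if the following holds for every rational $G$-module $V$: each H\"older map $L$ from $X$ to a Grassmannian of $V$ which satisfies
\begin{equation}\label{e-inv}
V(M(x))L(\sigma x)=L(x)\qquad(x\in X)
\end{equation}
is constant, and its value is a $G$-invariant subspace. The next lemma is a H\"older version of Zimmer's algebraic hull \cite{Zim84}. We will use the fact that the iterated preimages of any point are dense in $X$. This is where one-sidedness enters.

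\begin{lem}\label{lem-hull}
Let $X$ and $M$ be as in Theorem \ref{thm-holder}. There are a one-sided transitive subshift of finite type $X'$, a finite-to-one factor map $\pi\colon X'\to X$, a connected algebraic group $G\subset\GL_d(\C)$ acting semisimply, and a reduced cocycle $M'\colon X'\to G$, such that for each ergodic $\mu'$ the Lyapunov exponents of $(M',\mu')$ and of $(M,\pi_*\mu')$ agree.
\end{lem}

\begin{proof}
Consider all choices of $X'$, $\pi$, an algebraic group $H\subset\GL_d(\C)$ and a H\"older cocycle $M'\colon X'\to H$ for which the exponents agree. Take one with $\dim H$ minimal, and let $G$ be the identity component of $H$.

After recoding, the class $\gamma(x)\in H/G$ of $M'(x)$ depends only on $x_1$. The map $(x,\delta)\mapsto(\sigma x,\delta\gamma(x))$ on $X'\times H/G$ is a subshift of finite type. Every edge of its graph lies on a cycle, so it is a disjoint union of transitive subshifts, each of which projects onto $X'$. Pass to one of them, choose coset representatives $s(\delta)$, and use the cocycle $s(\delta)M'(x)s(\delta\gamma(x))^{-1}$. In this way we may assume that $H=G$.

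Next replace $M'$ by its block diagonal part $\bar M'$, and $G$ by $\bar G$. This does not increase the dimension, and it preserves the exponents. Indeed, $\|\bar g^{\wedge k}\|\le C\|g^{\wedge k}\|$ for $g\in G$. Conversely, $\bar M'$ is a uniform limit of conjugates of $M'$ by constant block scalar matrices, and the top exponent of each exterior power is upper semi-continuous in the cocycle.

Finally, let $L$ satisfy \eqref{e-inv} for $M'$, and let $z\in X'$. On the iterated preimages of $z$ the map $L$ takes values in the orbit $G\cdot L(z)$. Thus $L(X')$ lies in the closure of this orbit, for every $z$. All these orbits therefore have the same closure. An orbit is open in its closure, so they coincide. The orbit map $G\to G\cdot L(z)$ has smooth local sections. Using them on a partition into small cylinders, we find a H\"older map $R\colon X'\to G$ with $L(x)=R(x)\cdot L(z)$. The cocycle $R(x)^{-1}M'(x)R(\sigma x)$ takes values in the stabilizer of $L(z)$. By minimality and connectedness, this stabilizer is $G$. Hence $M'$ is reduced.
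\end{proof}

Without bunching, the norms of a cocycle need not have bounded distortion. We use instead an inequality of Lasota--Yorke type, which shows that most words behave well. The end of the argument adapts Bowen's method \cite{Bow74} to a class of good words, in the spirit of \cite{CT13}.

\begin{pro}\label{pro-unique}
Let $M\colon X\to G$ be reduced, let $U_1,\ldots,U_p$ be irreducible rational $G$-modules, and let $b_1,\ldots,b_p>0$. Write $\chi_j(\mu)$ for the top Lyapunov exponent of $U_j\circ M$. Then $h+\sum_jb_j\chi_j$ has at most one ergodic maximizer in $\M_\sigma(X)$, and any such measure has full support.
\end{pro}

\begin{proof}
{\it Step 1: a Lasota--Yorke inequality.} Choose $\theta\in(0,1)$ so that $M$ is Lipschitz for the metric $\theta^{n(x,y)}$, where $n(x,y)$ is the length of the longest common prefix. Put $\|f\|_\theta=\sup\|f\|+\Lip f$. For $I\in\Sigma_n$ and $y\in X$, let $B_{j,I}(y)=U_j(M^{(n)}(Iy))$ if $Iy\in X$, and $B_{j,I}(y)=0$ otherwise. Define
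$$
\Phi(I)=\max_{y\in X}\prod_j\|B_{j,I}(y)\|^{b_j},\qquad\hat\Phi(I)=\prod_j\|B_{j,I}\|_\theta^{b_j}.
$$
Then $\Phi\le\hat\Phi$, and $\Phi$ is sub-multiplicative.

We have $B_{j,IJ}(y)=B_{j,I}(Jy)B_{j,J}(y)$ when $Jy\in X$, and both $B_{j,IJ}$ and $B_{j,J}$ vanish at all other $y$. Hence
$$
\|B_{j,IJ}\|_\theta\le\Bigl(\sup_{y:\ Jy\in X}\|B_{j,I}(Jy)\|+\theta^{|J|}\Lip B_{j,I}\Bigr)\|B_{j,J}\|_\theta.
$$
It follows that $\hat\Phi$ is sub-multiplicative. It also follows that, for any $y_0$ with $Jy_0\in X$,
$$
\|B_{j,IJ}\|_\theta\le\bigl(\|B_{j,I}(Jy_0)\|+2\theta^{|J|}\|B_{j,I}\|_\theta\bigr)\|B_{j,J}\|_\theta.
$$
Take the product over $j$, distinguishing whether or not $\|B_{j,I}(Jy_0)\|\ge\theta^{|J|}\|B_{j,I}\|_\theta$ holds for all $j$. With $\eta=\theta^{\min_jb_j}<1$, we get
\begin{equation}\label{e-ly}
\hat\Phi(IJ)\le C_1\bigl(\Phi(I)+\eta^{|J|}\hat\Phi(I)\bigr)\hat\Phi(J).
\end{equation}

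Let $P=P(\hat\Phi)$, which is finite. From now on we multiply both $\Phi(I)$ and $\hat\Phi(I)$ by $e^{-|I|P}$. Let $Z_n$ and $\hat Z_n$ be their sums over $\Sigma_n$. Then $1\le\hat Z_n\le e^{o(n)}$. Fix $m\ge1$ with $C_1\eta^m\hat Z_m\le\frac12$, and put $C_2=C_1\hat Z_m$. By \eqref{e-ly},
\begin{equation}\label{e-ly2}
\hat Z_{n+m}\le C_2Z_n+\tfrac12\hat Z_n.
\end{equation}
If $Z_n$ decayed exponentially, then $\hat Z_n$ would tend to zero. So $Z_n$ has exponential growth rate zero. By the variational principle \cite[Theorem 1.1]{CFH08}, $P$ is the maximum of $h+\sum_jb_j\chi_j$.

{\it Step 2: gluing.} Call $I$ {\it $\kappa$-good} if $0<\hat\Phi(I)\le\kappa\Phi(I)$. We claim that for each $\kappa$ there are $l_0$ and $c_1>0$ such that
\begin{equation}\label{e-glue}
\max_{|u|\le l_0}\Phi(IuJ)\ge c_1\Phi(I)\Phi(J)\qquad\text{for all $\kappa$-good $I$ and all $J$.}
\end{equation}
Let $\mathcal S$ be the set of tuples of maps $S_j\colon X\to\End(U_j)$ with $\|S_j\|_\theta\le1$ and $\max_y\prod_j\|S_j(y)\|^{b_j}\ge1/\kappa$. It is compact in the uniform topology. Fix $(S_j)\in\mathcal S$, put $S=\bigotimes_jS_j$ and $B_u=\bigotimes_jB_{j,u}$, and define
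$$
L(z)=\bigcap_{u:\ uz\in X}\ker\bigl(S(uz)B_u(z)\bigr)\subset\bigotimes_jU_j.
$$
For a letter $i$ with $iz\in X$ we have $B_i(z)L(z)\subset L(iz)$, so $\dim L(\sigma x)\le\dim L(x)$ for all $x$. Each $L(z)$ is cut out by finitely many independent linear forms taken from the definition. These forms are defined and Lipschitz near $z$, so $\dim L\le\dim L(z)$ on a neighborhood of $z$. Every point has an iterated preimage in that neighborhood. Hence $\dim L$ is constant. The same forms then define $L$ near $z$, so $L$ is Lipschitz, and it satisfies \eqref{e-inv}.

Since $M$ is reduced, $L$ is a constant $G$-invariant subspace. Taking $u=\emptyset$ shows that $L\subset\ker S(y)$ for every $y$. Choose $y$ with $S_j(y)\ne0$ for all $j$. Given unit vectors $v_j\in U_j$, irreducibility and connectedness provide $g\in G$ with $S_j(y)U_j(g)v_j\ne0$ for all $j$. Therefore $\bigotimes_jv_j\notin L$. In other words, for every $z$ there is a word $u$ with $uz\in X$ and
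$$
\prod_j\|S_j(uz)B_{j,u}(z)v_j\|^{b_j}>0.
$$
This is an open condition on $((S_j),z,(v_j))$. By compactness, we can take $|u|$ uniformly bounded and the product uniformly positive.

To obtain \eqref{e-glue}, assume that $\Phi(J)>0$ and let $y$ attain the maximum defining $\Phi(J)$. Take $S_j=B_{j,I}/\|B_{j,I}\|_\theta$ and $z=Jy$, and let $v_j$ point along a longest image of a unit vector under $B_{j,J}(y)$. The claim follows from $B_{j,IuJ}(y)=B_{j,I}(uz)B_{j,u}(z)B_{j,J}(y)$.

{\it Step 3: the sequence $\hat Z_n$ is bounded.} Suppose not. By sub-multiplicativity, there are then $n$ for which $\hat Z_n$ is arbitrarily large and $\hat Z_{n+m}\ge\hat Z_n$. For such $n$, \eqref{e-ly2} gives $Z_n\ge\hat Z_n/(2C_2)$. Take $\kappa=4C_2$. The words which are not $\kappa$-good contribute at most $\hat Z_n/\kappa$ to $Z_n$. So the good words contribute an amount $Y_n\ge\hat Z_n/(4C_2)$. By \eqref{e-glue},
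$$
c_1Y_nZ_k\le\sum_{l=0}^{l_0}Z_{n+l+k}\le CZ_{n+k}\qquad\text{for all }k\ge0,
$$
where $C$ does not depend on $n$ or $k$. Since $Z_k$ has growth rate zero, iteration gives $Y_n\le C/c_1$. This is a contradiction. Thus $\hat Z_n\le C_3$ for some $C_3\ge1$ and all $n$.

{\it Step 4: uniqueness and support.} Let $\mu$ be a maximizer. The limits defining $h(\mu)$ and $\chi_j(\mu)$ are infima, so
$$
0\le\sum_{I\in\Sigma_n}\mu([I])\log\frac{\Phi(I)}{\mu([I])}\qquad\text{for all }n.
$$
Let $\mathcal C\subset\Sigma_n$ be a set of words whose cylinders have total measure $t\ge\frac12$. Jensen's inequality on $\mathcal C$ and on its complement gives
$$
0\le\log2+t\log\sum_{I\in\mathcal C}\Phi(I)+(1-t)\log C_3.
$$
Hence $\sum_{I\in\mathcal C}\Phi(I)\ge2c_0$, where $2c_0=(2C_3)^{-2}$. Fix $\kappa\ge C_3/c_0$. The $\kappa$-good words in $\mathcal C$ then have total weight at least $c_0$. Let $l_0$ and $c_1$ be given by \eqref{e-glue} for this $\kappa$.

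Suppose that $\mu\ne\nu$ are ergodic maximizers, and choose a word $w$ with $\mu([w])\ne\nu([w])$. Fix a large integer $R$ and put $\epsilon=|\mu([w])-\nu([w])|/(4R)$. For $1\le i<R$, let $\mathcal C_i$ consist of the words of length $in$ in which the frequency of $w$ is within $\epsilon$ of $\mu([w])$. Let $\mathcal D_i$ consist of the words of length $(R-i)n$ in which it is within $\epsilon$ of $\nu([w])$. For large $n$ we have $\mu(\mathcal C_i)\ge\frac12$ and $\nu(\mathcal D_i)\ge\frac12$.

Use \eqref{e-glue} to join each good $I\in\mathcal C_i$ to each $J\in\mathcal D_i$. For large $n$, the frequency of $w$ in $IuJ$ differs from $\frac iR\mu([w])+(1-\frac iR)\nu([w])$ by less than $2\epsilon$. So the word $IuJ$ determines $i$, and then also $I$ and $J$. It follows that
$$
(R-1)c_1c_0^2\le\sum_{l=0}^{l_0}Z_{Rn+l}\le(l_0+1)C_3,
$$
which is false for large $R$.

Finally, suppose that $\mu([w])=0$ for some word $w$ occurring in $X$. Enlarge $\kappa$ so that $w$ is good, and adjust $l_0$ and $c_1$. Now let $\mathcal C_i$ and $\mathcal D_i$ consist of the words of lengths $in$ and $(R-i)n$ that do not contain $w$. Applying \eqref{e-glue} twice gives words $Iuwu'J$ of weight at least $c_1^2\Phi(w)\Phi(I)\Phi(J)$. All occurrences of $w$ in such a word lie within bounded distance of position $in$. So for large $n$ the word again determines $i$, $I$ and $J$, and the same count gives a contradiction.
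\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-holder}]
A finite-to-one factor map preserves entropy, and every ergodic measure has an ergodic lift. By Lemma \ref{lem-hull}, we may therefore assume that $M$ is reduced and takes values in a connected group $G$ acting semisimply. For a flag $\A$ in $\{1,\ldots,d\}$, let $F_\A(\mu)$ be the sum over $k\in\Lambda$ of $\beta_k$ times the top exponent of $U_{A_k}\circ M$. By \eqref{e-cartan}, $F_\A\le\phi^\q_*$ on $\M_\sigma(X)$, and $\phi^\q_*(\mu)=\max_\A F_\A(\mu)$ for ergodic $\mu$. Each ergodic equilibrium state thus maximizes one of the $N(\q)$ functionals $h+F_\A$. Proposition \ref{pro-unique} completes the proof.
\end{proof}

\section{Extensions and remarks}\label{sec-3}

Bochi and Morris \cite{BM18} also studied products of norms of several unrelated invertible families, and bounded the number of ergodic equilibrium states by the product of the dimensions. Our method shows that invertibility is not needed for this either.

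\begin{thm}
For $1\le j\le p$, let $\{M^{(j)}_i\}_{i=1}^\ell$ be a family of $d_j\times d_j$ complex matrices and let $b_j>0$. Put $\Phi(J)=\prod_j\|M_J^{(j)}\|^{b_j}$, and assume that $P(\Phi)>-\infty$. Then the conclusions of Theorem \ref{thm-main} hold for $\Phi$, with $d_1\cdots d_p$ in place of $N(\q)$.
\end{thm}

\begin{proof}
Let $M_i=\bigoplus_jM_i^{(j)}$. Carry out Step 1 of the proof of Theorem \ref{thm-main} with $\tau$ running over the factors of $I\mapsto\bigotimes_jM_I^{(j)}$. Then $E=\bigoplus_jE^{(j)}$, where $E^{(j)}$ is the image of $M_w^{(j)}$, and $Q$ is a semisimple $G$-subquotient of $\bigotimes_jE^{(j)}$. Decompose $Q$ into irreducible summands. Each summand is a subquotient of $U_1\otimes\cdots\otimes U_p$ for some composition factors $U_j$ of $E^{(j)}$. Choose one such tuple for each summand, and apply Proposition \ref{pro-block} to it. This gives at most $d_1\cdots d_p$ potentials $\Psi\le C\Phi$.

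Fix $I\ne\emptyset$ such that all the numbers $\varrho_j=\lambda_1(M_I^{(j)})$ are positive. Step 2 yields $\tau$ and elements $g_m=g(uI^mv)\in G$ with $\|Q(g_m)\|\ge c\prod_j\varrho_j^m$ for infinitely many $m$. So one of the chosen tuples satisfies $\prod_j\|U_j(g_m)\|\ge c\prod_j\varrho_j^m$ for infinitely many $m$. Since $\|U_j(g_m)\|\le\varrho_j^me^{o(m)}$, we get $\|U_j(g_m)\|=\varrho_j^me^{o(m)}$ for each $j$ along this sequence. As in Step 4, the corresponding potential satisfies $\Psi(I)\ge\prod_j\varrho_j^{b_j}$. Now apply Lemma \ref{lem-per}.
\end{proof}

Invertibility cannot be dropped from Theorem \ref{thm-sharp}(ii) when $r\ge2$. Indeed, adding matrices of rank one to a family does not change its equilibrium states, but it can make the family irreducible.

Nor can invertibility be dropped from Theorem \ref{thm-holder}. Take $d=1$, and let $M(x)=1$ if $x_1=x_2$ and $M(x)=0$ otherwise. Then each of the $\ell$ fixed points carries an ergodic equilibrium state.

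Our last result shows that Theorem \ref{thm-holder} fails over two-sided shifts. The device of exchanging expanding and contracting directions by small H\"older perturbations appears in \cite{BoV17}. Compare also the continuous cocycle with an isolated exponent in \cite{Boc25}.

\begin{pro}
For every $\ell\ge2$ and $q>0$ there is a H\"older continuous map $M\colon\{1,\ldots,\ell\}^{\mathbb Z}\to\mathrm{SL}_2(\R)$ which has exactly $\ell$ ergodic equilibrium states for $\q=(q,0)$.
\end{pro}

\begin{proof}
Fix $\lambda$ with $\lambda>1$ and $\lambda^q>\ell$. For $n\ge1$ put $a=\lfloor n/3\rfloor$ and $b=n-2a$, and let
$$
D=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad
S_n=\begin{pmatrix}1&0\\\lambda^{-b}&1\end{pmatrix},\quad
T_n=\begin{pmatrix}1&-\lambda^{-b}\\0&1\end{pmatrix},\quad
R=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
To define $M(x)$, start with $D$ and consider the maximal run of equal symbols containing $x_0$. If this run has finite length $n$, multiply on the left by $S_n$ when $x_0$ is its $(a+1)$-th symbol, and on the right by $T_n$ when $x_0$ is its $(a+b)$-th symbol. Finally, whether or not the run is finite, multiply on the right by $R$ if $x_1\ne x_0$.

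Suppose that $x$ and $y$ agree in the coordinates $-k,\ldots,k$, where $k\ge1$. Then either $M(x)=M(y)$, or both runs are longer than $k$. In the second case any factors $S_n,T_n$ that occur are within $\lambda^{-k/3}$ of the identity. So $M$ is H\"older continuous.

The product of $M$ along a complete run of length $n$ is
$$
D^aS_nD^bT_nD^aR=\begin{pmatrix}\lambda^n&-1\\1&0\end{pmatrix}R=\begin{pmatrix}1&\lambda^n\\0&1\end{pmatrix}.
$$
Let $\mu$ be ergodic and not supported on a fixed point. Almost surely all runs are finite, and by Kac's lemma and the ergodic theorem the lengths $n_1,n_2,\ldots$ of successive runs satisfy $n_i/i\to0$. The product over $k$ successive runs has norm at most $1+\sum_{i\le k}\lambda^{n_i}=e^{o(k)}$. Hence $\phi^\q_*(\mu)=0$ and $h(\mu)+\phi^\q_*(\mu)\le\log\ell$. At each of the $\ell$ fixed points we have $M=D$, and the Dirac measure there gives the larger value $q\log\lambda$.
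\end{proof}

These examples rule out a bound depending only on $d$ and $\q$, but each of them has finitely many ergodic equilibrium states. We leave the following question open.

\begin{que}
Does every H\"older cocycle of finite pressure over a two-sided subshift of finite type, invertible or not, have only finitely many ergodic equilibrium states for $\phi^\q$?
\end{que}

\end{document}
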